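# A short proof of the Chen–Torres–Ziemer theorem on normal traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Torres and Ziemer showed that a bounded divergence-measure field has interior and exterior normal traces on every set $E$ of finite perimeter. These traces are limits of fluxes through smooth hypersurfaces lying almost entirely on one side of the boundary. We derive the whole theorem from one application of the lower semicontinuity of perimeter, to the sets $E\cap\{\rho_\varepsilon*\chi_E>s\}$. We also show by example that the mollification scales cannot in general be prescribed.

## 1. The theorem and earlier proofs

### Setting

Write $\mathcal H=\mathcal H^{N-1}$. For $G\subset\mathbb R^N$, let $G^1$ and $G^0$ be the sets of points where $G$ has density $1$ and $0$. Put $\partial^mG=\mathbb R^N\setminus(G^0\cup G^1)$. The reduced boundary is $\partial^*G$, and the perimeter is $P(G)=|D\chi_G|(\mathbb R^N)$.

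Let $\Omega\subset\mathbb R^N$ be open. Let $F:\Omega\to\mathbb R^N$ be a locally bounded Borel field whose distributional divergence $\mu$ is a Radon measure. Let $E\Subset\Omega$ have finite perimeter, normalized as in [CTZ] so that $E=E^1\cup\partial^mE$.

Fix a smooth even kernel $\rho\ge0$ of integral one, supported in the unit ball, and any positive sequence $\varepsilon_k\to0$. With $\rho_\varepsilon=\varepsilon^{-N}\rho(\cdot/\varepsilon)$, put
$$u_k=\rho_{\varepsilon_k}*\chi_E,\qquad A_{k,s}=\{u_k>s\},\qquad S_{k,s}=\{u_k=s\}.$$
Fix a compact neighbourhood $K\subset\Omega$ of $\partial E$. After discarding finitely many $k$, we have $u_k=\chi_E$ and $\nabla u_k=0$ outside $K$.

By Sard's theorem, almost every $s\in(0,1)$ is *regular*, meaning a regular value of every $u_k$. For such $s$, the set $S_{k,s}=\partial A_{k,s}\subset K$ is a smooth compact hypersurface with interior normal $\nu_k=\nabla u_k/|\nabla u_k|$. Define
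$$\sigma_{k,s}=(F\cdot\nu_k)\,\mathcal H\llcorner S_{k,s}.$$
Lemma 2 below shows that, for almost every $s$, this is the normal trace of $F$ on the smooth set $A_{k,s}$, which is the measure used in [CTZ].

**Theorem** ([CTZ, Theorem 5.2]). *There are signed measures $\sigma_i,\sigma_e$ and an infinite set $\mathcal N\subset\mathbb N$, all independent of $s$, with the following properties. The set $\mathcal N$ is also independent of $F$.*

**(I)** *For almost every $s\in(\frac12,1)$, the sets $A_{k,s}$ have smooth boundary, and:*

- **(a)** $|\mu|(A_{k,s}\,\Delta\,E^1)\to0$;
- **(b)** $\sigma_{k,s}\overset*\rightharpoonup\sigma_i$ *along* $\mathcal N$;
- **(c)** $|\sigma_i|(\Omega\setminus\partial^*E)=0$;
- **(d)** $|\sigma_i|\ll\mathcal H\llcorner\partial^*E$;
- **(e)** $\mathcal H(\partial A_{k,s}\setminus E^1)\to0$ *along* $\mathcal N$;
- **(f)** $|\sigma_{k,s}|(\Omega\setminus E^1)\to0$ *along* $\mathcal N$;
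- **(g)** *the density $f_i$ of $\sigma_i$ satisfies* $\mu(E^1)=-\int_{\partial^*E}f_i\,d\mathcal H$;
- **(h)** $2\chi_E\,F\cdot\nabla u_k\,dx\overset*\rightharpoonup\sigma_i$;
- **(i)** $\|f_i\|_{L^\infty(\mathcal H\llcorner\partial^*E)}\le\|F\|_{L^\infty(E)}$.

**(II)** *For almost every $s\in(0,\frac12)$, the same holds for $\sigma_e$ and its density $f_e$, with these replacements: $E^1$ becomes $E$ in* (a), (g)*; $E^1$ becomes $E^0$ in* (e), (f)*; and $E$ becomes $\Omega\setminus E$ in* (h), (i).

The left side of (i) is the norm of $\sigma_i$ as a functional on $L^1(\mathcal H\llcorner\partial^*E)$. This is how the symbol $\|\sigma_i\|$ in item (i) of [CTZ] must be read.

The statement in [CTZ] asserts the existence of a family of smooth sets with these properties. It follows by relabelling the sets $A_{k,s}$, $k\in\mathcal N$. Alternatively, one can keep every $k$ and perturb the levels (Remark 3). One cannot in general keep both every $k$ and a fixed level (Proposition 4).

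### Earlier proofs

The Gauss–Green formula (g) is due to Chen–Torres [ChT] and Šilhavý [Š]. The approximation statements were introduced in [CTZ], whose proof of them had a gap. Later work treats the two halves of the theorem separately.

*Approximation.* Comi and Torres [CoT] filled the gap. They prove (e), for a suitable sequence of scales, by a blow-up analysis at points of $\partial^*E$.

*Traces.* Comi and Payne [CP] obtain the traces without approximating $E$. They use the Chen–Frid Leibniz rule [CF] for the product of $F$ with a $BV$ function, following Vol'pert's method, and prove (i) by another blow-up. Comi and Magnani [CM] keep the Leibniz rule and replace that blow-up by a weak convergence argument. Chen, Li and Torres [CLT, Theorem 5.10] give an elementary proof of (g), also from the Leibniz rule. Crasta and De Cicco [CD] use Anzellotti's pairing. These arguments do not give (b), (e) or (f). The recent extensions [NT, G] adapt the methods of [ChT], [Š] and [CD].

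The simplest complete route I know therefore combines [CoT] with one of the Leibniz-rule proofs.

### What is new

The classical proof that $P(A_{k,s})\to P(E)$ along a subsequence applies lower semicontinuity to $A_{k,s}$ [AFP, Theorem 3.42]. We apply it to $E\cap A_{k,s}$ instead. For $s>\frac12$, this shows that the part of $S_{k,s}$ inside $E^1$ already has area at least $P(E)-o(1)$. By the coarea formula, the whole level set has area at most $P(E)$ on average. No area is left for the wrong side.

This argument (Lemma 1) replaces both halves of the earlier route. It gives (e) directly, and the trace statements follow by integrating in $s$. We need no $BV$ Leibniz rule, pairing measure, weak* compactness, or prior trace theorem on smooth domains. De Giorgi's half-space theorem enters only through the standard pointwise limit (1) below.

The proof occupies Sections 2 and 3. Section 4 contains the counterexample, which also appears to be new and is not needed for the proof.

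### Textbook facts used

Besides Sard's theorem and basic measure theory, we use three facts. None involves divergence-measure fields.

1. **De Giorgi–Federer** [AFP, Theorems 3.59 and 3.61]. If $P(G)<\infty$, then $|D\chi_G|=\mathcal H\llcorner\partial^*G$, $\partial^*G\subset\partial^mG$, and $\mathcal H(\partial^mG\setminus\partial^*G)=0$. For $x\in\partial^*G$, the sets $(G-x)/r$ converge in $L^1_{\rm loc}$, as $r\to0$, to a half-space with $0$ on its boundary.
2. **Perimeter** [AFP, Proposition 3.38]. Perimeter is lower semicontinuous under $L^1_{\rm loc}$ convergence. The intersection of two sets of finite perimeter has finite perimeter.
3. **Coarea formula.** For smooth $u$ and Borel $g\ge0$, we have $\int g|\nabla u|\,dx=\int_{\mathbb R}\int_{\{u=s\}}g\,d\mathcal H\,ds$.

Since $\rho$ is even, the definition of density and the first fact give
$$u_k\to1\ \text{ on }E^1,\qquad u_k\to\tfrac12\ \text{ on }\partial^*E,\qquad u_k\to0\ \text{ on }E^0.\tag{1}$$
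These three sets cover $\mathcal H$-almost all of $\mathbb R^N$. Since $\nabla u_k=\rho_{\varepsilon_k}*D\chi_E$, we also have
$$|\nabla u_k|\le\rho_{\varepsilon_k}*|D\chi_E|,\qquad\int|\nabla u_k|\,dx\le P(E).\tag{2}$$

## 2. Two lemmas

Split the area $\mathcal H(S_{k,s})$ into the part $q_k(s)$ on the expected side and the remainder $w_k(s)$:
$$\begin{aligned}q_k(s)&=\mathcal H(S_{k,s}\cap E^1),&w_k(s)&=\mathcal H(S_{k,s}\setminus E^1)&&\text{if }s>\tfrac12,\\ q_k(s)&=\mathcal H(S_{k,s}\cap E^0),&w_k(s)&=\mathcal H(S_{k,s}\setminus E^0)&&\text{if }s<\tfrac12.\end{aligned}$$

**Lemma 1.** *In $L^1(0,1)$, we have $q_k\to P(E)$ and $w_k\to0$.*

*Proof.* Fix a regular $s>\frac12$. The set $G_k=E\cap A_{k,s}$ has finite perimeter. It has density $0$ on $E^0\cup\{u_k<s\}$ and density $1$ on $E^1\cap\{u_k>s\}$. Hence
$$\partial^mG_k\subset(S_{k,s}\cap E^1)\cup(\partial^mE\cap\{u_k\ge s\}),$$
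and so
$$P(G_k)\le q_k(s)+\mathcal H(\partial^*E\cap\{u_k\ge s\}).$$
By (1) and dominated convergence, the last term tends to $0$ and $G_k\to E$ in $L^1_{\rm loc}$. Lower semicontinuity gives
$$\liminf_k q_k(s)\ge P(E).$$
The same argument for $\mathbb R^N\setminus E$, whose mollification is $1-u_k$, gives this inequality for regular $s<\frac12$. By dominated convergence, $\int_0^1(P(E)-q_k)^+ds\to0$.

The coarea formula and (2) give $\int_0^1(q_k+w_k)\,ds\le P(E)$. Using $|t|=t+2(-t)^+$, we conclude that
$$\int_0^1\big(w_k+|q_k-P(E)|\big)\,ds\le2\int_0^1(P(E)-q_k)^+ds\to0.\qquad\square$$

For $\varphi\in C_c^1(\Omega)$, let $\mu_\varphi=\varphi\mu+F\cdot\nabla\varphi\,dx$, regarded as a finite measure on $\mathbb R^N$. The definition of $\operatorname{div}F$, tested with $\varphi\psi$, reads
$$\int\varphi\,F\cdot\nabla\psi\,dx=-\int\psi\,d\mu_\varphi\qquad\text{for all }\psi\in C^1(\mathbb R^N).\tag{3}$$

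The next lemma is known. Its first part is from [CF], and its second is the usual argument for almost every level set (compare [CCT]). We prove both to keep the paper self-contained.

**Lemma 2.** *The measure $|\mu|$ vanishes on $\mathcal H$-null sets. Moreover, for almost every $s\in(0,1)$,*
$$\int\varphi\,d\sigma_{k,s}=-\mu_\varphi(A_{k,s})\qquad\text{for all }k\text{ and all }\varphi\in C_c^1(\Omega).\tag{4}$$

*Proof.* Let $Z\subset\Omega$ be compact with $\mathcal H(Z)=0$. Given a small $\delta>0$, cover $Z$ by finitely many balls $B(x_j,r_j)$ with $x_j\in Z$, $r_j<\delta$ and $\sum r_j^{N-1}<\delta$. Fix $\eta\in C_c^1(B(0,2);[0,1])$ equal to $1$ on $B(0,1)$, and put
$$\psi_\delta(x)=1-\prod_j\Big(1-\eta\Big(\frac{x-x_j}{r_j}\Big)\Big).$$
Then $\int|\nabla\psi_\delta|\le\delta\|\nabla\eta\|_{L^1}$. As $\delta\to0$, we have $\psi_\delta\to\chi_Z$ pointwise and boundedly, with supports in a fixed compact subset of $\Omega$. Thus
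$$\mu(Z)=\lim\int\psi_\delta\,d\mu=-\lim\int F\cdot\nabla\psi_\delta\,dx=0.$$
By inner regularity, $\mu$ vanishes on all $\mathcal H$-null Borel sets, and hence so does $|\mu|$.

Next let $h\in C_c(0,1)$ and $\psi(x)=\int_0^{u_k(x)}h(s)\,ds$. The coarea formula, (3) and Fubini's theorem give
$$\int_0^1h(s)\int\varphi\,d\sigma_{k,s}\,ds=\int\varphi\,F\cdot\nabla\psi\,dx=-\int_0^1h(s)\,\mu_\varphi(A_{k,s})\,ds.$$
So for each $k$ and $\varphi$, the identity in (4) holds for almost every $s$. Taking $\varphi$ in a countable dense subset of $C_c^1(\Omega)$ gives a single exceptional null set. $\square$

## 3. Proof of the theorem

Let $C=\sup_K|F|$, so that $|\sigma_{k,s}|\le C\,\mathcal H\llcorner S_{k,s}$. Throughout, $\varphi\in C_c^1(\Omega)$.

**Step 1: two limits.** Let $\frac12<s<1$. By (1), $\chi_{A_{k,s}}\to\chi_{E^1}$ holds $\mathcal H$-almost everywhere. By Lemma 2, it also holds almost everywhere for $|\mu|$ and $|\mu_\varphi|$. Since $A_{k,s}\Delta E^1\subset K$, dominated convergence gives **(a)**. With (4), it also gives
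$$\int\varphi\,d\sigma_{k,s}\to-\mu_\varphi(E^1)\qquad\text{for a.e. }s\in(\tfrac12,1),\tag{5}$$
and the left side is bounded in absolute value by $|\mu_\varphi|(\mathbb R^N)$.

By the coarea formula,
$$\int_E\varphi\,F\cdot\nabla u_k\,dx=\int_0^1\!\int_{E^1}\varphi\,d\sigma_{k,s}\,ds=\int_{1/2}^1\int\varphi\,d\sigma_{k,s}\,ds+R_k,$$
where $|R_k|\le C\|\varphi\|_\infty\int_0^1w_k\,ds$. Lemma 1 and (5) now give
$$2\int_E\varphi\,F\cdot\nabla u_k\,dx\to-\mu_\varphi(E^1).\tag{6}$$

**Step 2: the trace.** Let $L=\|F\|_{L^\infty(E\cap K)}$. By (2), Fubini's theorem and the evenness of $\rho$,
$$\Big|2\int_E\varphi\,F\cdot\nabla u_k\,dx\Big|\le2L\int_{\partial^*E}\rho_{\varepsilon_k}*(|\varphi|\chi_E)\,d\mathcal H.$$
(Estimates of this kind also underlie the bounds in [CP, CM].) The last integrand equals $|\varphi|u_k+o(1)$ uniformly, and $u_k\to\frac12$ on $\partial^*E$. Hence (6) yields
$$|\mu_\varphi(E^1)|\le L\int_{\partial^*E}|\varphi|\,d\mathcal H.$$
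By $L^1$–$L^\infty$ duality, there is a function $f_i$ on $\partial^*E$ with $|f_i|\le L$ such that
$$-\mu_\varphi(E^1)=\int_{\partial^*E}\varphi f_i\,d\mathcal H\qquad\text{for all }\varphi\in C_c^1(\Omega).\tag{7}$$
Put $\sigma_i=f_i\,\mathcal H\llcorner\partial^*E$. Then **(c)**, **(d)** and **(i)** hold. Taking $\varphi=1$ near $\overline E$ gives **(g)**.

The measures $2\chi_EF\cdot\nabla u_k\,dx$ are supported in $K$ and have total variation at most $2CP(E)$. So their convergence to $\sigma_i$, given by (6) and (7), extends from $C^1$ to continuous test functions. This is **(h)**.

**Step 3: the level sets.** By Lemma 1, there is a subsequence $\mathcal N$, independent of $F$, along which $w_k(s)\to0$ and $q_k(s)\to P(E)$ for almost every $s\in(0,1)$. The first limit gives **(e)** and **(f)**. The two limits together show that $|\sigma_{k,s}|(\Omega)\le C(q_k(s)+w_k(s))$ is bounded along $\mathcal N$. Thus (5) and (7) give **(b)**. This proves (I).

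**Step 4: the exterior trace.** For $0<s<\frac12$, (1) gives $\chi_{A_{k,s}}\to\chi_E$ $\mathcal H$-almost everywhere. This proves (II)(a) as in Step 1.

Apart from the choice $\varphi=1$ near $\overline E$, the arguments above used only that $P(E)<\infty$ and that $\partial E$ is a compact subset of $\Omega$. They therefore apply to $E'=\mathbb R^N\setminus E=E^0$. For this set and regular $s$,
$$(E')^1=E^0,\qquad u_k'=1-u_k,\qquad S'_{k,1-s}=S_{k,s},\qquad\sigma'_{k,1-s}=-\sigma_{k,s},$$
and the same $\mathcal N$ works. Setting $\sigma_e=-\sigma_i'$ and $f_e=-f_i'$ gives (II)(b)–(f), (h) and (i).

Finally, (3) with $\psi=1$ gives $\mu_\varphi(\mathbb R^N)=0$. So (7) for $E'$ becomes
$$\int_{\partial^*E}\varphi f_e\,d\mathcal H=\mu_\varphi(E^0)=-\mu_\varphi(E).$$
Taking $\varphi=1$ near $\overline E$ gives (II)(g). $\blacksquare$

Identity (7) is also the integration by parts formula [CTZ, Theorem 5.3].

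**Remark 3 (keeping every $k$).** Let $d_k=w_k+|q_k-P(E)|$ and $\delta_k=\|d_k\|_{L^1}^{1/2}+1/k$. Then $\delta_k\to0$, and Chebyshev's inequality gives $|\{d_k>\delta_k\}|<\delta_k$. So for *every* $s\in(0,1)\setminus\{\frac12\}$ there are regular levels $s_k\to s$ that satisfy (4) and $d_k(s_k)\to0$. The proofs of (a), (b), (e) and (f) apply unchanged to $A_{k,s_k}$. For this family, the whole theorem holds along the full sequence.

## 4. The subsequence cannot be removed

The proof in [CTZ] works with a fixed level and all scales $\varepsilon_k=1/k$. For that particular family, (b), (e) and (f) can all fail. Our example uses a kernel that is constant near the origin, such as the one in [CTZ, §8].

**Proposition 4.** *Let $N\ge2$, $\Omega=\mathbb R^N$, $F\equiv e_1$ and $\varepsilon_k=1/k$. Suppose $\rho$ is a positive constant near $0$. There are a bounded open set $U$ of finite perimeter and a nondegenerate interval $J\subset(0,\frac12)$ such that, with $u_k=\rho_{1/k}*\chi_U$,*
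$$\limsup_{k\to\infty}|\sigma_{k,s}|(U)=\infty\qquad\text{for a.e. }s\in J.$$

Since $U\subset U^1$, assertions (II)(e) and (II)(f) fail along the full sequence. So does (II)(b), by the uniform boundedness principle. Replacing $U$ by $B\setminus U$, for a large ball $B$, gives the same failures in (I).

*Proof.* Let $Q=(0,1)^N$. Choose $\lambda_0$ so large that, for $\lambda\in I=[\lambda_0,2\lambda_0]$ and $x,y\in\overline Q$,
$$\rho_\lambda(x-y)=m(\lambda):=\rho(0)\lambda^{-N}<\tfrac12.$$
Put $J=m(I)$. Let $R$ be an open ball containing the closed $2\lambda_0$-neighbourhood of $Q$.

**Step 1: a building block.** Given $n\ge1$, let $M=4^n$. We construct an open set $G_n$ with $Q\subset G_n\subset R$ and $P(G_n)\le2N+1$, a compact set $J_n\subset J$ with $|J\setminus J_n|<2^{-n}$, and a number $\ell_n>0$, with this property:

> $(*)$ For each $s\in J_n$, and all $\lambda$ in some subinterval of $I$ of length $\ell_n$, the set $\{\rho_\lambda*\chi_{G_n}=s\}$ meets every segment $(0,1)\times\{x'\}\subset Q$ at least $M$ times.

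Let $g(y)=(1+\cos\pi My_1)\chi_{R\setminus\overline Q}(y)$. For $x\in\overline Q$ and $\lambda\in I$,
$$\rho_\lambda*g(x)=1-m(\lambda)+a(\lambda)\cos\pi Mx_1,\qquad a(\lambda)=\int\rho(z)\cos(\pi M\lambda z_1)\,dz.$$
The function $a$ is entire and $a(0)=1$, so it has finitely many zeros in $I$. Choose a compact set $\Lambda\subset\operatorname{int}I$ avoiding them, such that $J_n=m(\Lambda)$ satisfies $|J\setminus J_n|<2^{-n}$. Choose $\alpha,\beta>0$ such that the closed $2\beta$-neighbourhood of $\Lambda$ lies in $I$ and $|a|\ge\alpha$ there.

Riemann sums provide finitely many distinct points $y_j\in R\setminus\overline Q$ and weights $c_j>0$ with
$$\Big|\sum_jc_j\rho_\lambda(x-y_j)-\rho_\lambda*g(x)\Big|<\frac\alpha4\qquad\text{on }\overline Q\times I.$$
Let $G_n$ be the union of $Q$ and the open balls with centres $y_j$ and volumes $tc_j$. For small $t>0$, these balls are disjoint, lie in $R\setminus\overline Q$, and have total perimeter at most $1$. With $m_t=m+t(1-m)$, we also have, for small $t$,
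$$\big|\rho_\lambda*\chi_{G_n}(x)-m_t(\lambda)-t\,a(\lambda)\cos\pi Mx_1\big|<\frac{t\alpha}2\qquad\text{on }\overline Q\times I.\tag{8}$$

The function $m$ is continuous and strictly decreasing, and $m_t\to m$ uniformly as $t\to0$. We can therefore fix $t$ so small that, in addition, every $s\in J_n$ equals $m_t(\lambda_s)$ for some $\lambda_s$ within $\beta$ of $\Lambda$. By uniform continuity, there is $\ell_n\in(0,\beta)$, independent of $s$, such that $|m_t(\lambda)-s|<t\alpha/2$ whenever $|\lambda-\lambda_s|\le\ell_n$.

For these $\lambda$, (8) shows that $\rho_\lambda*\chi_{G_n}-s$ has the sign of $(-1)^ja(\lambda)$ on $\overline Q\cap\{x_1=j/M\}$, for $j=0,\dots,M$. The intermediate value theorem gives $(*)$.

**Step 2: many small copies.** Fix disjoint open cubes $C_n$ with bounded union. For each $n$, choose $r_n>0$ so small that, with $T_n=\lceil2^{-n}r_n^{1-N}\rceil$:

- $T_nr_n^{N-1}\le2^{1-n}$;
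- $C_n$ contains $T_n$ disjoint translates $z+r_nR$, which is possible because $T_nr_n^N\to0$ as $r_n\to0$;
- every subinterval of $I$ of length $\ell_n$ contains a number $1/(kr_n)$ with $k\ge n$ an integer.

Let $U$ be the union of the corresponding sets $z+r_nG_n$, over all these translates and all $n$. Then
$$P(U)\le(2N+1)\sum_n2^{1-n}<\infty.$$

Let $s\in J_n$ be regular. Choose $k\ge n$ so that $\lambda=1/(kr_n)$ lies in the interval given by $(*)$. On each of the $T_n$ copies,
$$u_k(z+r_nx)=\rho_\lambda*\chi_{G_n}(x)\qquad\text{for }x\in Q.$$
The projection of $S_{k,s}$ along $e_1$ has Jacobian $|e_1\cdot\nu_k|$. The area formula and $(*)$ therefore give
$$|\sigma_{k,s}|(U)=\int_{S_{k,s}\cap U}|e_1\cdot\nu_k|\,d\mathcal H\ge T_nr_n^{N-1}4^n\ge2^n.$$
By the Borel–Cantelli lemma, almost every $s\in J$ lies in $J_n$ for all large $n$. $\square$
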